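\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\topic}[1]{\par\vspace{0.2cm}{\bf #1}}

\begin{document}

\title[Incompressible copolymer melts]{Incompressible copolymer melts--Existence of the self-consistent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-consistent field theory of Gaussian block copolymers in a periodic cell of dimension at most three. The melt may be any finite blend of linear or branched molecules, with several monomer types and unequal segment lengths. The use of this theory rests on two assumptions:

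(i) Prescribed monomer densities can be produced by external fields.

(ii) Incompressibility is maintained by a pressure field, so that the minimizers of the free energy solve the self-consistent field equations.

We prove both. The map from fields to densities is a homeomorphism between smooth fields, modulo constants, and smooth positive densities with the correct masses. Every bounded exchange field has a unique square-integrable pressure. The free energy has minimizers in every crystallographic symmetry class, and all local minimizers are smooth solutions. Finally, Helfand's compressible model converges to the incompressible one, together with its pressure. The main step is an $L^2$ estimate for the pressure that is uniform in the compressibility.
\end{abstract}

\maketitle

\section{Introduction}

A block copolymer is a macromolecule made of chemically different subchains. In a melt these blocks repel each other but cannot separate on a macroscopic scale, and they arrange themselves in lamellae, cylinders, spheres or networks. The standard quantitative description of such structures is \emph{self-consistent field theory}, which goes back to Edwards \cite{Edw} and Helfand \cite{Hel}. We refer to \cite{MS} and the monograph \cite{Fre}.

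The theory replaces the melt by independent molecules in external fields $w=(w_1,\ldots,w_N)$, one for each monomer type. Linear diffusion equations along the chains yield the volume fractions $\phi=\Phi(w)$. For an incompressible melt with Flory--Huggins matrix $\chi$, the fields are determined by
\begin{equation}\label{SCFT}
\phi=\Phi(w),\qquad w_\alpha=\sum_{\beta=1}^N\chi_{\alpha\beta}\,\phi_\beta+\xi,\qquad \sum_{\alpha=1}^N\phi_\alpha=1 .
\end{equation}
The unknown $\xi$ is the \emph{pressure}. The homogeneous state always solves \eqref{SCFT}. The states of interest, however, are the ordered phases. They minimize a free energy, and one arrives at \eqref{SCFT} by postulating that the last equation has a Lagrange multiplier, see for instance \cite{Shi}. The partial saddle-point approximation assumes that such a pressure exists for every given exchange field \cite{JXZ}. The density functional form of the theory, on which the dynamic models of Fraaije \cite{Fra} and their successors \cite{BCS} are built, assumes that $\Phi$ can be inverted.

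These assumptions have been explored numerically. Ceniceros and Fredrickson \cite{CF} compute the field for a prescribed homopolymer density, and the pressure in blends and diblock melts. An inverse mapping of copolymer morphologies is computed in \cite{LZSF}. On the analytical side, Choksi and Ren \cite{CR} invert the linearization of $\Phi$ at the homogeneous state in order to derive the Ohta--Kawasaki functional, and \cite{JXZ} discusses the index of the saddle points. We know of no existence proof, for the inverse of $\Phi$ or for the pressure of a minimizer, even for the linear diblock.

The inversion of $\Phi$ is the polymer version of the representability problem of density functional theory \cite{Lie}. For classical point particles that problem was treated in \cite{CCL}, and for quantum ground states on a circle, with distributional potentials, in \cite{SPR}. These results do not apply here, because a monomer density is an average along a continuous random path. For the same reason the constraint in \eqref{SCFT} differs from that of Brenier's incompressible flows \cite{Bre,AF} and of their entropic version \cite{Bar}, which is imposed at each instant.

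In the present paper we prove all three assumptions for arbitrary tree-shaped molecules in the physical dimensions $d\le3$. Ring polymers, point-like solvents and absorbing walls are not covered.

\section{Statistical thermodynamics of copolymer melts}

\topic{Variables.} The periodic cell is a flat torus $\T=\R^d/\Lambda$ with $d\le 3$. Integrals without limits denote mean values over $\T$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|_p$ for the corresponding scalar product and $L^p$ norms, also for vectors.

The melt contains finitely many molecular species. Each is a finite tree $\cT$ with at least one edge, present with concentration $n_\cT>0$. An edge $e$, or block, has a monomer type $\alpha(e)\in\{1,\ldots,N\}$, a length $\ell_e>0$ and a coefficient $D_e>0$, which is proportional to the square of its segment length. We put $n_e:=n_\cT$ for $e\subset\cT$ and $w_e:=w_{\alpha(e)}$. The mean volume fractions
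\[
m_\alpha:=\sum_{\alpha(e)=\alpha}n_e\,\ell_e
\]
are assumed to be positive and to add up to one. For $z\in\R^N$ and $A\subseteq\{1,\ldots,N\}$ we write $z_A:=\sum_{\alpha\in A}z_\alpha$. The sum of all components is $z_+$, and $\one:=(1,\ldots,1)$. All constants may depend on $\T$, on the molecular data and on $\chi$.

\topic{Single molecules.} Let $B$ be Brownian motion indexed by $\cT$, vanishing at one vertex and with generator $D_e\Delta$ along $e$. For $w\in L^2(\T)^N$ the partition function of the molecule is
\begin{equation}\label{Q}
Q_\cT(w):=\int\mathbb{E}\exp\Big(-\sum_{e\subset\cT}\int_0^{\ell_e}w_e(x+B_e(s))\,ds\Big)\,dx .
\end{equation}

\topic{Propagators.} Let $\eps$ be an edge $e$ with a direction, and $\bar\eps$ the same edge reversed. We write $\eps'\prec\eps$ if $\eps'\ne\bar\eps$ and $\eps'$ ends at the vertex where $\eps$ starts. The propagators are defined recursively, beginning at the free ends, by
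\begin{equation}\label{prop}
\partial_sq_\eps=D_e\Delta q_\eps-w_e\,q_\eps\quad(0<s<\ell_e),\qquad q_\eps(0)=\prod_{\eps'\prec\eps}q_{\eps'}(\ell_{e'}) .
\end{equation}
An empty product equals $1$. With $r_\eps(s):=q_{\bar\eps}(\ell_e-s)$ we have $Q_\cT=\int q_\eps(s)\,r_\eps(s)$ for all $\eps$ and $s$. The densities of a segment, of a block and of a monomer type are
\begin{equation}\label{dens}
\rho_\eps:=\frac{n_\cT}{Q_\cT}\,q_\eps\,r_\eps,\qquad \phi_e:=\int_0^{\ell_e}\rho_\eps(s)\,ds,\qquad \Phi_\alpha(w):=\sum_{\alpha(e)=\alpha}\phi_e .
\end{equation}
Thus $\int\rho_\eps(s)=n_\cT$ and $\int\Phi(w)=m$. For a vertex $v$ let $P_v$ be the product of the $q_\eps(\ell_e)$ over the edges ending at $v$. All segment densities that meet at $v$ take there the common value $\rho_v:=n_\cT P_v/Q_\cT$.

\topic{Free energy.} The free energy of the independent molecules, as a function of the fields and of the densities respectively, is
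\begin{equation}\label{GS}
G(w):=-\sum_\cT n_\cT\log Q_\cT(w),\qquad S(\phi):=\sup_{w\in L^2}\big\{G(w)-\la w,\phi\ra\big\} .
\end{equation}
The function $S$ is convex and lower semicontinuous on $L^2$. Since $G(0)=0$, it is nonnegative. Jensen's inequality in \eqref{Q} gives
\begin{equation}\label{jensen}
G(w)\le\la w,m\ra,\qquad\text{hence}\qquad S(m)=0 .
\end{equation}
For a symmetric matrix $\chi\in\R^{N\times N}$, the free energy of the melt is
\[
\cF(\phi):=S(\phi)+\tfrac12\la\phi,\chi\phi\ra .
\]
At $\phi=\Phi(w)$ the supremum in \eqref{GS} is attained by $w$, and $\cF$ reduces to the usual expression $G(w)-\la w,\phi\ra+\frac12\la\phi,\chi\phi\ra$.

\section{The volume constraint and the problem of the pressure}

\topic{Incompressible and compressible states.} We define
\[
\cK_0:=\Big\{\phi\in L^2(\T)^N:\ \phi_\alpha\ge0,\ \int\phi=m\Big\},\qquad \cK:=\{\phi\in\cK_0:\ \phi_+=1\}.
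\]
An incompressible melt minimizes $\cF$ on $\cK$. Ordered phases are sought in a symmetry class: for a finite group $\Gamma$ of isometries of $\T$, possibly trivial, $\cK^\Gamma$ denotes the $\Gamma$-invariant elements of $\cK$.

Helfand's compressible melt has a bulk modulus $\zeta>0$ and minimizes $\cF_\zeta(\phi):=\cF(\phi)+\frac\zeta2\|\phi_+-1\|_2^2$ on $\cK_0$. Its equations are
\begin{equation}\label{helfand}
\phi=\Phi(\chi\phi+\xi\one),\qquad \xi=\zeta\,(\phi_+-1).
\end{equation}

\topic{The difficulty.} We shall see that bounded parts of the sublevel sets of $S$ are compact in $L^2$. Hence $S$ has no point of continuity, and the multiplier rule of convex analysis does not apply. The energy controls the pressure only as a distribution, which does not suffice to define \eqref{prop}. Moreover, the constraint concerns an average over $s$, so that it gives no lower bound for any particular segment density.

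\topic{The method.} We perform the limit $\zeta\to\infty$ on the side of the conjugate function $G$, a device used for local free energies of fluid mixtures in \cite{BDD}. The invariance of $G$ under translations yields a second order estimate, as it does for incompressible flows and mean field games \cite{Bre,AF,LL}. A further estimate holds because the fields do not depend on $s$. Together they allow us to select, near each point of $\T$, one segment whose density is comparable to a constant on a ball of fixed radius. On that ball the pressure can be read off from the equation of a single propagator.

\subsubsection*{Results and outline}
\begin{itemize}
\item The map $\Phi$ is invertible on smooth positive densities (Proposition \ref{INV}).
\item Every bounded exchange field has a pressure (Proposition \ref{PRESS}).
\item Minimizers exist and solve \eqref{SCFT} classically (Proposition \ref{MIN}).
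\item The incompressible theory is the limit of the compressible one (Proposition \ref{LIM}).
\end{itemize}
These statements are collected in Section \ref{results}. Section \ref{convex} contains the properties of $G$ and $S$, and Section \ref{estimates} the a priori estimates. The proofs are completed in Section \ref{limits}.

\section{The existence results}\label{results}

\begin{prop}\label{INV}
The map $\Phi$ is a homeomorphism, for the $C^\infty$ topologies, from the set of $w\in C^\infty(\T)^N$ with $\int w=0$ onto
\[
\mathcal P:=\Big\{\phi\in C^\infty(\T)^N:\ \phi_\alpha>0,\ \int\phi=m\Big\}.
\]
At $\phi\in\mathcal P$, the derivative of $S$ in a smooth direction $h$ with $\int h=0$ exists and equals $-\la\Phi^{-1}(\phi),h\ra$.
\end{prop}

\begin{prop}\label{PRESS}
For every $u\in L^\infty(\T)^N$ there is exactly one $\xi\in L^2(\T)$ with
\[
\int\xi=0,\qquad \Phi_+(u+\xi\one)=1 .
\]
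The norm $\|\xi\|_2$ is bounded in terms of $\|u\|_\infty$. If in addition $u\in H^\sigma$ for some $\sigma\ge0$, then $\xi\in H^\sigma$.
\end{prop}

By a local minimizer we mean a state of finite free energy that is minimal in an $L^2$ neighborhood.

\begin{prop}\label{MIN}
For every $\chi$ and $\Gamma$, the free energy $\cF$ attains its minimum on $\cK^\Gamma$. Every local minimizer on $\cK^\Gamma$ belongs to $\mathcal P$ and solves \eqref{SCFT} with a smooth $\Gamma$-invariant pressure.

Suppose that $z\cdot\chi z<0$ for some $z$ with $z_+=0$. Then the global minimizers for the matrix $t\chi$ are not constant if $t$ is sufficiently large.
\end{prop}

The last hypothesis holds, for example, for two monomer types with $\chi_{11}=\chi_{22}=0$ and $\chi_{12}>0$.

\begin{prop}\label{LIM}
There are $\zeta_0$ and $C$ such that the following holds for $\zeta\ge\zeta_0$.
\begin{enumerate}[(i)]
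\item $\cF_\zeta$ attains its minimum on $\cK_0$, and every minimizer is a smooth solution of \eqref{helfand}.
\item Every smooth solution of \eqref{helfand} satisfies $\|\phi\|_{H^2}+\|\xi\|_2\le C$. In particular $\|\phi_+-1\|_2\le C/\zeta$.
\item Every sequence of smooth solutions $(\phi^\zeta,\xi^\zeta)$ with $\zeta\to\infty$ has a subsequence along which $\phi^\zeta\to\phi$ uniformly and $\xi^\zeta\to\xi$ strongly in $L^2$. The limit is a smooth solution of \eqref{SCFT}. If the $\phi^\zeta$ are minimizers, then $\phi$ minimizes $\cF$ on $\cK$.
\end{enumerate}
\end{prop}

\section{Convexity and regularity properties of the free energy}\label{convex}

We use two standard facts on Sobolev spaces in dimension $d\le3$. First, multiplication is bounded
\begin{equation}\label{mult}
H^a\times H^b\to H^c\qquad\text{if}\quad 0\le c\le\min\{a,b\},\quad c<a+b-\tfrac32,
\end{equation}
see \cite{BH}. Second, $H^2\subset C^{1/2}$, and
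\begin{equation}\label{agmon}
\|f\|_\infty\le C\|f\|_2^{1/4}\|f\|_{H^2}^{3/4},\qquad \|f^2\|_{H^2}\le C\|f\|_\infty\|f\|_{H^2}.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item Let $w\in H^\sigma$ with $\sigma\ge0$. The propagators are positive, belong to $C([0,\ell_e];H^{\sigma+2})$, and satisfy
\[
\|q_\eps(s)\|_{H^{\sigma+2}}+s^{1/2}\|\partial_sq_\eps(s)\|_{H^{\sigma+1}}+Q_\cT^{-1}\le C .
\]
The constant depends on $\sigma$ and on a bound for $\|w\|_{H^\sigma}$. In particular, $\Phi(w)$ is positive and belongs to $H^{\sigma+2}$. If $w$ is smooth, then $q_\eps$ is smooth on $[0,\ell_e]\times\T$.
\item If $w^k\rightharpoonup w$ in $L^2$, then $G(w^k)\to G(w)$ and all block densities converge uniformly.
\item $G$ is concave and G\^ateaux differentiable on $L^2$, with gradient $\Phi$. If $G$ is affine on the segment from $w$ to $w+h$, then $h$ is constant.
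\end{enumerate}
\end{lemma}

By part (c), for $w,\phi\in L^2$,
\begin{equation}\label{fenchel}
\phi=\Phi(w)\quad\Longleftrightarrow\quad S(\phi)+\la w,\phi\ra\le G(w),
\end{equation}
and in this case the inequality is an equality.

\begin{lemma}\label{compact}
If $\phi^k\rightharpoonup\phi$ in $L^2$ and $S(\phi^k)\le M$, then $\phi^k\to\phi$ strongly.
\end{lemma}

\begin{proof}
For $\lambda>0$ the fields $w^k:=\lambda(\phi-\phi^k)$ tend weakly to zero, so $G(w^k)\to0$. Hence
\[
M\ge G(w^k)-\la w^k,\phi^k\ra=\lambda\|\phi^k-\phi\|_2^2+o(1).
\]
The claim follows since $\lambda$ is arbitrary.
\end{proof}

From now on we drop the indices $e$ and $\eps$ when only one edge is involved. For smooth $w$ we put $U:=\log q$ and $V:=\log r$, so that
\begin{equation}\label{HJ}
U_s=D\Delta U+D|\nabla U|^2-w .
\end{equation}
For a vertex $v$ of $\cT$, let $\mathcal E_v$ be the set of all edges of $\cT$, each directed towards $v$. At any other vertex exactly one edge $\eps\in\mathcal E_v$ starts, and $U_\eps(0)$ is the sum of the final values of $U$ on the edges that end there. Sums over $\mathcal E_v$ therefore telescope.

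\begin{lemma}\label{trial}
If $\psi\in\mathcal P$, then $G(w)\le\la w,\psi\ra+C$ for all $w\in L^2$. The constant depends only on upper bounds for $\|\psi\|_{C^1}$ and $\|1/\psi_\alpha\|_\infty$.
\end{lemma}

\begin{proof}
By continuity we may assume that $w$ is smooth. On an edge of type $\alpha$ let $p:=\psi_\alpha/m_\alpha$, which has mean one, and $\kappa:=\min p$. Choose a smooth $\theta:[0,\ell]\to[0,1+\kappa/2]$ that vanishes at both ends and has integral $\ell$. Define
\[
\omega(s,x):=1+\theta(s)\,(p(x)-1),\qquad j(s,x):=\theta'(s)\,\nabla\Delta^{-1}(p-1)(x).
\]
Then $\omega\ge\kappa/2$, $\omega_s=\divv j$ and $\int_0^\ell\omega\,ds=\ell p$. Moreover $\omega=1$ at both ends. By \eqref{HJ},
\[
\frac{d}{ds}\int\omega\,U=\int\Big(D\omega|\nabla U|^2-(j+D\nabla\omega)\cdot\nabla U-\omega w\Big)\ge-\int\omega w-\int\frac{|j+D\nabla\omega|^2}{4D\omega}.
\]
We integrate in $s$ and sum over $\mathcal E_v$. With Jensen's inequality this gives
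\[
\log Q_\cT\ge\int\log P_v\ge-\sum_{e\subset\cT}\frac{\ell_e}{m_{\alpha(e)}}\la w_e,\psi_{\alpha(e)}\ra-C .
\]
It remains to multiply by $n_\cT$ and to sum over the species.
\end{proof}

The following identity shows that a field can be recovered from its density up to more regular terms. It is a nonlinear counterpart of the small-scale asymptotics used in \cite{CF}.

\begin{lemma}\label{regular}
Let $w\in H^\sigma$ with $\sigma\ge0$, and suppose that $w_\alpha=u_\alpha+\xi$ for $\alpha\in A$. Then
\begin{equation}\label{elliptic}
2a\,\xi=\Delta\Phi_A(w)-\sum_{\alpha(e)\in A}\Big(\frac{2u_{\alpha(e)}\phi_e}{D_e}+R_e\Big),\qquad a:=\sum_{\alpha(e)\in A}\frac{\phi_e}{D_e},
\end{equation}
where $\|R_e\|_{H^{\sigma+1/4}}$ is bounded in terms of $\|w\|_{H^\sigma}$.

If $\sigma\le\sigma'\le\sigma+\frac14$, $u\in H^{\sigma'}$ and $\Phi_A(w)\in H^{\sigma'+2}$, then $\xi\in H^{\sigma'}$. Its norm is bounded in terms of these two norms, $\|w\|_{H^\sigma}$ and $\|1/\Phi_A(w)\|_\infty$.
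\end{lemma}

\begin{proof}
We have $D\Delta q=q_s+wq$ and $D\Delta r=-r_s+wr$. Expanding $\Delta(qr)$ and integrating in $s$, we find $\Delta\phi_e=2w_e\phi_e/D_e+R_e$ with
\[
R_e:=\frac{n_\cT}{Q_\cT}\int_0^\ell\Big(\frac{r\,q_s-q\,r_s}{D}+2\nabla q\cdot\nabla r\Big)\,ds .
\]
Summation gives \eqref{elliptic}. By \eqref{mult}, the product of two functions in $H^{\sigma+1}$ lies in $H^{\sigma+1/4}$. By Lemma \ref{basic}(a), the integrand is therefore bounded in $H^{\sigma+1/4}$ by $C(s^{-1/2}+(\ell-s)^{-1/2})$, which is integrable.

Finally, $a\in H^{\sigma+2}$ and $a\ge\Phi_A(w)/\max_eD_e$. So $1/a$ belongs to $H^{\sigma+2}$, as do the $\phi_e$, and these functions are multipliers of $H^{\sigma'}$ by \eqref{mult}.
\end{proof}

\section{Estimates in the conjugate variables}\label{estimates}

In this section $w$ is smooth. All bounds are expressed by the two quantities
\[
S:=S(\Phi(w))=G(w)-\la w,\Phi(w)\ra,\qquad J:=\la\Delta w,\Phi(w)\ra .
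\]
Double integrals extend over $(0,\ell)\times\T$.

\begin{lemma}\label{three}
We have $J\ge0$, and on every directed edge
\begin{gather}
\iint\rho\,|\nabla U|^2\le CS,\qquad \iint\rho\,|\nabla^2U|^2\le CJ,\label{space}\\
\iint s^2(\ell-s)^2\rho\,|\nabla U_s|^2\le CS .\label{time}
\end{gather}
The same bounds hold for $V$.
\end{lemma}

\begin{proof}
The statement on $V$ follows by reversing the edge. The segment density satisfies
\begin{equation}\label{cont}
\rho_s=D\divv\big(\rho\,(\nabla U-\nabla V)\big)=-D\Delta\rho+2D\divv(\rho\nabla U).
\end{equation}
With $L:=\partial_s-D\Delta-2D\nabla U\cdot\nabla$, it follows that $\frac{d}{ds}\int\rho f=\int\rho\,Lf$ for smooth $f$. From \eqref{HJ} we compute
\[
LU=-w-D|\nabla U|^2,\qquad L\Delta U=2D|\nabla^2U|^2-\Delta w,\qquad LU_s=0 .
\]
We use the first two relations, integrate in $s$ and sum over $\mathcal E_v$. The boundary terms telescope to $\int\rho_v\log P_v$ and $\int\rho_v\Delta\log P_v$. Since $P_v=Q_\cT\rho_v/n_\cT$, we obtain
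\begin{align*}
\int\rho_v\log\frac{\rho_v}{n_\cT}+\sum_{\eps\in\mathcal E_v}D_e\iint\rho_\eps|\nabla U_\eps|^2&=-n_\cT\log Q_\cT-\sum_{e\subset\cT}\la w_e,\phi_e\ra,\\
\int\frac{|\nabla\rho_v|^2}{\rho_v}+2\sum_{\eps\in\mathcal E_v}D_e\iint\rho_\eps|\nabla^2U_\eps|^2&=\sum_{e\subset\cT}\la\Delta w_e,\phi_e\ra .
\end{align*}
All terms on the left are nonnegative, the entropy because $\int\rho_v=n_\cT$. Summed over the species, the right-hand sides give $S$ and $J$. Every directed edge belongs to $\mathcal E_v$ for its final vertex $v$. This proves $J\ge0$ and \eqref{space}.

For \eqref{time} we introduce
\[
Y(s):=\int\rho\,(V_s^2-U_s^2),\qquad K(s):=\int\rho\,(|\nabla U|^2+|\nabla V|^2).
\]
We have $L(U_s^2)=-2D|\nabla U_s|^2$. Applying this to both directions of the edge, we get
\[
Y'=2D\int\rho\,(|\nabla U_s|^2+|\nabla V_s|^2).
\]
On the other hand, $\rho\,(U_s+V_s)=\rho_s$, and \eqref{cont} yields
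\[
Y=\int\rho_s\,(V_s-U_s)=D\int\rho\,(\nabla U-\nabla V)\cdot(\nabla U_s-\nabla V_s).
\]
Thus $Y^2\le2DKY'$. With $\eta(s):=s(\ell-s)$ it follows that
\[
\int_0^\ell\eta^2Y'\,ds=-2\int_0^\ell\eta\,\eta'\,Y\,ds\le2\ell\Big(2D\int_0^\ell K\,ds\Big)^{1/2}\Big(\int_0^\ell\eta^2Y'\,ds\Big)^{1/2}.
\]
By \eqref{space}, $\int_0^\ell K\,ds\le CS$, and \eqref{time} follows.
\end{proof}

\begin{lemma}\label{density}
On every edge,
\begin{gather*}
\int_0^\ell\Big(\|\sqrt{\rho(s)}\|_{H^2}^2+\|\rho(s)\|_\infty^{4/3}\Big)\,ds\le C(1+J),\\
\|\Delta\phi_e\|_1\le CJ^{1/2},\qquad \|\phi_e\|_{H^2}\le C(1+J)^{7/8}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $W:=\log\rho$ and $f:=\sqrt\rho$. Since $W-U-V$ is constant, \eqref{space} gives $\iint\rho|\nabla^2W|^2\le CJ$. We now use a known argument, cf.\ \cite{JM}. Integration by parts shows that
\[
\int\rho|\nabla W|^4=-\int\rho\,\big(\Delta W\,|\nabla W|^2+2\nabla W\cdot\nabla^2W\,\nabla W\big),
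\]
so $\int\rho|\nabla W|^4\le C\int\rho|\nabla^2W|^2$ by the Cauchy--Schwarz inequality. Because $\nabla^2f=f\,(\frac12\nabla^2W+\frac14\nabla W\otimes\nabla W)$, we obtain $\int_0^\ell\|\nabla^2f\|_2^2\,ds\le CJ$.

Recall that $\|f(s)\|_2^2=n_\cT$. From $\Delta\rho=2f\Delta f+2|\nabla f|^2$ and \eqref{agmon} we get
\[
\|\Delta\rho\|_1\le4\|f\|_2\|\Delta f\|_2,\qquad \|\rho\|_\infty\le C\|f\|_{H^2}^{3/2},\qquad \|\rho\|_{H^2}\le C\|f\|_{H^2}^{7/4}.
\]
The claims follow by integration in $s$ and H\"older's inequality.
\end{proof}

We come to the central estimate.

\begin{lemma}\label{core}
Let $A\subseteq\{1,\ldots,N\}$, and let $\xi$ be smooth with $\int\xi=0$. Suppose that
\[
S+J\le M,\qquad \|w_\alpha-\xi\|_\infty\le M\ \text{ for }\alpha\in A,\qquad \Phi_A(w)\ge1/M\ \text{ on }\T .
\]
Then $\|\xi\|_2\le C$, with $C$ depending only on $M$.
\end{lemma}

\begin{proof}
In this proof all constants depend only on $M$. Fix $x_0\in\T$.

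{\it Selection of a segment.} There is an edge with type in $A$ such that $\phi_e(x_0)\ge c>0$. By the $L^{4/3}$ bound of Lemma \ref{density}, the values of $s$ within distance $\tau$ of the ends contribute at most $C\tau^{1/4}$ to $\phi_e(x_0)$. We can therefore fix $\tau>0$, depending only on $M$, such that
\[
\int_\tau^{\ell-\tau}\rho(s,x_0)\,ds\ge c/2 .
\]
By Lemmas \ref{three} and \ref{density}, the function
\[
E(s):=\|\sqrt{\rho(s)}\|_{H^2}^2+\int\rho\,\big(|\nabla U|^2+|\nabla^2U|^2+|\nabla U_s|^2\big)
\]
satisfies $\int_\tau^{\ell-\tau}E\,ds\le C$. Comparing the two integrals, we find a value of $s$ with
\begin{equation}\label{choice}
E(s)\le C_1\,\rho(s,x_0).
\end{equation}
We keep this $s$ fixed. No bound on $\rho(s,x_0)$ itself is needed, since both sides of \eqref{choice} are homogeneous of degree one in the weight $\rho(s)$.

{\it The local estimate.} The embedding $H^2\subset C^{1/2}$ and \eqref{choice} give
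\[
\big|\sqrt{\rho(s,x)}-\sqrt{\rho(s,x_0)}\big|\le C\,|x-x_0|^{1/2}\sqrt{\rho(s,x_0)} .
\]
Hence $\rho(s,x)\ge\rho(s,x_0)/4$ on a ball $B=B_\delta(x_0)$ whose radius depends only on $M$. We take $\delta$ smaller than the injectivity radius of $\T$. Using \eqref{choice} again, we can remove the weight:
\[
\int_B\big(|\nabla U|^2+|\nabla^2U|^2+|\nabla U_s|^2\big)\,dx\le C .
\]
Now \eqref{HJ} reads $w_e=D\Delta U+D|\nabla U|^2-U_s$. The first term is bounded in $L^2(B)$. So is the second, because $H^1(B)\subset L^4(B)$. By Poincar\'e's inequality, the third is bounded in $L^2(B)$ up to an additive constant. As $\|w_e-\xi\|_\infty\le M$, there is a number $c(x_0)$ with
\[
\|\xi-c(x_0)\|_{L^2(B_\delta(x_0))}\le C .
\]

{\it The global estimate.} Cover $\T$ by finitely many balls $B_{\delta/2}(x_i)$, whose number depends only on $\delta$. If two of them meet, then $B_\delta(x_i)\cap B_\delta(x_k)$ contains a ball of radius $\delta/2$, and so $|c(x_i)-c(x_k)|\le C$. Since $\T$ is connected, $\|\xi-c(x_1)\|_2\le C$. The claim follows from $\int\xi=0$.
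\end{proof}

\section{The limit of vanishing compressibility}\label{limits}

\subsection{Proof of Propositions \ref{INV} and \ref{PRESS}}

We treat both statements at once. Let $\mathcal A$ be a partition of $\{1,\ldots,N\}$. For a family $\xi=(\xi^A)_{A\in\mathcal A}$ of functions, we define the field $\hat\xi$ by $\hat\xi_\alpha:=\xi^A$ for $\alpha\in A$.

\begin{lemma}\label{general}
Let $u\in L^\infty(\T)^N$. For $A\in\mathcal A$ let $g^A$ be smooth and positive with $\int g^A=m_A$. Then there is exactly one $\xi\in L^2$ with
\begin{equation}\label{target}
\int\xi=0,\qquad \Phi_A(u+\hat\xi)=g^A\quad\text{for all }A\in\mathcal A .
\end{equation}
The norm $\|\xi\|_2$ is bounded in terms of $\|u\|_\infty$, $\|g\|_{C^3}$ and the $\|1/g^A\|_\infty$. If $u\in H^\sigma$, then $\xi\in H^\sigma$, with a bound that depends in addition on $\|u\|_{H^\sigma}$ and $\|g\|_{H^{\sigma+2}}$.
\end{lemma}

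\begin{proof}
{\it The compressible problem.} For $\zeta\ge1$ choose smooth $u^\zeta$ with $\|u^\zeta\|_\infty\le\|u\|_\infty$ and $u^\zeta\to u$ in $L^2$. Define
\[
\Psi(\xi):=G(u^\zeta+\hat\xi)-\la\xi,g\ra .
\]
Fix $t_0>0$ so small that $t_0|\Delta g^A|\le g^A/2$ for all $A$. We apply Lemma \ref{trial} to $\psi_\alpha:=m_\alpha(g^A-t\Delta g^A)/m_A$, where $\alpha\in A$ and $t\in\{0,t_0\}$. This yields, for all $\xi\in L^2$,
\begin{equation}\label{upper}
\Psi(\xi)\le C,\qquad \Psi(\xi)\le C-t_0\la\xi,\Delta g\ra .
\end{equation}
By the first bound and Lemma \ref{basic}(b), the functional $\Psi(\xi)-\|\xi\|_2^2/(2\zeta)$ has a maximizer $\xi$ in $L^2$. With $w:=u^\zeta+\hat\xi$ and $\phi:=\Phi(w)$, it satisfies
\begin{equation}\label{EL}
\xi^A=\zeta\,(\phi_A-g^A).
\end{equation}
Thus $\int\xi=0$. Repeated use of Lemma \ref{basic}(a) in \eqref{EL} shows that $\xi$ is smooth.

{\it Uniform bounds.} The maximal value is at least $G(u^\zeta)\ge-C$. Hence \eqref{upper} implies
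\[
\|\xi\|_2^2\le C\zeta,\qquad \la\xi,\Delta g\ra\le C .
\]
Using \eqref{EL}, $\int\phi=m$ and Lemma \ref{density}, we estimate
\begin{align*}
S&=\Psi(\xi)-\la u^\zeta,\phi\ra-\zeta^{-1}\|\xi\|_2^2\le C,\\
J&=\la u^\zeta,\Delta\phi\ra+\la\xi,\Delta g\ra-\zeta^{-1}\|\nabla\xi\|_2^2\le CJ^{1/2}+C .
\end{align*}
Therefore $S+J\le C$, and $\|\phi\|_{H^2}\le C$ by Lemma \ref{density}. Since $\|\phi_A-g^A\|_2\le C\zeta^{-1/2}$, inequality \eqref{agmon} gives $\|\phi_A-g^A\|_\infty\le C\zeta^{-1/8}$. For large $\zeta$ we thus have $\phi_A\ge g^A/2$. Lemma \ref{core}, applied to each $A\in\mathcal A$, now shows that $\|\xi\|_2\le C$ independently of $\zeta$.

{\it The limit.} Along a sequence $\zeta\to\infty$ the maximizers converge weakly in $L^2$. By Lemma \ref{basic}(b), the limit solves \eqref{target}.

Any solution of \eqref{target} maximizes the concave function $\xi\mapsto G(u+\hat\xi)-\la\xi,g\ra$. So $G$ is affine on the segment between two solutions. By Lemma \ref{basic}(c) their difference is constant, and it vanishes because its mean is zero.

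Finally let $u\in H^\sigma$. If $\xi\in H^{\sigma_0}$ with $0\le\sigma_0<\sigma$, then Lemma \ref{regular} gives $\xi\in H^{\min\{\sigma_0+1/4,\,\sigma\}}$. Finitely many steps yield the last assertion.
\end{proof}

Proposition \ref{PRESS} is the case of a single class with $g=1$.

For Proposition \ref{INV} we take $u=0$ and the partition into singletons. Lemma \ref{general} shows that $\Phi$ is bijective. It is continuous by Lemma \ref{basic}(a), (b) and interpolation. If $\phi^k\to\phi$ in $\mathcal P$, then the fields $\Phi^{-1}(\phi^k)$ are bounded in every $H^\sigma$. Each of their accumulation points in $C^\infty$ has the density $\phi$, so they converge to $\Phi^{-1}(\phi)$. Finally, with $w^t:=\Phi^{-1}(\phi+th)$, the relations \eqref{GS} and \eqref{fenchel} give
\[
-t\la w^0,h\ra\le S(\phi+th)-S(\phi)\le-t\la w^t,h\ra .
\]
Letting $t\to0$, we obtain the derivative of $S$. \qed

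\subsection{Proof of Proposition \ref{MIN}}

The set $\cK^\Gamma$ is convex, closed and bounded in $L^2$, and it contains $m$. Along a minimizing sequence $S$ is bounded, so a subsequence converges strongly by Lemma \ref{compact}. Its limit is a minimizer.

Now let $\phi$ be any local minimizer. Since $0\le\phi_\alpha\le1$, the field $u:=\chi\phi$ is bounded. Let $\xi$ be its pressure from Proposition \ref{PRESS}, and put $w:=u+\xi\one$ and $\psi:=\Phi(w)$. The map $\Phi$ commutes with isometries, so by uniqueness $\xi$ is $\Gamma$-invariant. Hence $\psi\in\cK^\Gamma$. For small $t>0$, the convexity of $S$ gives
\[
0\le\cF(\phi+t(\psi-\phi))-\cF(\phi)\le t\,\big(S(\psi)-S(\phi)+\la u,\psi-\phi\ra\big)+O(t^2).
\]
Because $\psi_+=\phi_+$, we may replace $u$ by $w$ in this inequality. It follows that
\begin{equation}\label{varineq}
S(\phi)+\la w,\phi\ra\le S(\psi)+\la w,\psi\ra=G(w).
\end{equation}
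By \eqref{fenchel}, $\phi=\Phi(w)$, which is \eqref{SCFT}.

Every solution of \eqref{SCFT} with $w\in L^2$ is smooth. Indeed, if $w\in H^\sigma$, then $\phi$ and $u=\chi\phi$ belong to $H^{\sigma+2}$. Proposition \ref{PRESS} gives $\xi\in H^{\sigma+2}$, and so $w\in H^{\sigma+2}$. The positivity of $\phi$ is contained in Lemma \ref{basic}(a).

For the last assertion, choose a smooth $\Gamma$-invariant $h\ne0$ with $\int h=0$, so small that $\psi:=m+hz$ is positive. Then $\psi\in\cK^\Gamma$, and $S(\psi)<\infty$ by Lemma \ref{trial}. For the matrix $t\chi$,
\[
\cF(\psi)-\cF(m)=S(\psi)+\tfrac t2\,\|h\|_2^2\;z\cdot\chi z ,
\]
which is negative for large $t$. The state $m$ is the only constant in $\cK$. \qed

\subsection{Proof of Proposition \ref{LIM}}

On $\cK_0$ we have $|\phi|\le\phi_+$, and therefore
\begin{equation}\label{total}
\|\phi\|_2\le1+\|\phi_+-1\|_2 .
\end{equation}

(i) By \eqref{total}, for large $\zeta$ a minimizing sequence of $\cF_\zeta$ is bounded in $L^2$, and $S$ is bounded along it. Lemma \ref{compact} provides a minimizer. For any minimizer $\phi$, put $w:=\chi\phi+\zeta(\phi_+-1)\one\in L^2$. Variation towards $\psi:=\Phi(w)\in\cK_0$ gives \eqref{varineq} as before. Thus \eqref{helfand} holds, and $\phi$ is smooth by Lemma \ref{basic}(a).

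(ii) Let $(\phi,\xi)$ be a smooth solution and $w:=\chi\phi+\xi\one$. By \eqref{jensen} and \eqref{total},
\[
0\le S\le\la w,m-\phi\ra=\la\chi\phi,m-\phi\ra-\zeta\|\phi_+-1\|_2^2\le C+(C-\zeta)\|\phi_+-1\|_2^2 .
\]
For large $\zeta$ this gives $S\le C$, $\|\phi\|_2\le C$ and $\|\phi_+-1\|_2^2\le C/\zeta$. By Lemma \ref{density},
\[
J=\la\chi\phi,\Delta\phi\ra-\zeta\|\nabla\phi_+\|_2^2\le C\|\phi\|_{H^2}\le C(1+J)^{7/8}.
\]
Hence $J$ and $\|\phi\|_{H^2}$ are bounded, and so is $\|\chi\phi\|_\infty$. By \eqref{agmon}, $\phi_+\ge\frac12$ for large $\zeta$. Lemma \ref{core} with $A=\{1,\ldots,N\}$ yields $\|\xi\|_2\le C$.

(iii) By (ii) we can extract a subsequence with $\phi^\zeta\to\phi$ uniformly and $\xi^\zeta\rightharpoonup\xi$ in $L^2$. By Lemma \ref{basic}(b), the limit solves \eqref{SCFT}. It is smooth, as shown in the proof of Proposition \ref{MIN}. Identity \eqref{elliptic} takes the form
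\[
2a^\zeta\xi^\zeta-\zeta^{-1}\Delta\xi^\zeta=b^\zeta ,
\]
where $a^\zeta\to a>0$ uniformly and $b^\zeta$ is bounded in $H^{1/4}$. We may thus assume that $b^\zeta\to b$ in $L^2$, and then $2a\xi=b$. Testing the identity with $\xi^\zeta$, we obtain
\[
\limsup_{\zeta\to\infty}\int2a^\zeta(\xi^\zeta)^2\le\la b,\xi\ra=\int2a\,\xi^2 .
\]
Together with the weak convergence, this proves $\xi^\zeta\to\xi$ in $L^2$.

If the $\phi^\zeta$ are minimizers, then $\cF(\phi^\zeta)\le\cF_\zeta(\phi^\zeta)\le\min_\cK\cF$. By lower semicontinuity, $\phi$ minimizes $\cF$ on $\cK$. \qed

\appendix

\section{Proof of Lemma \ref{basic}}

(a) By \eqref{mult} and interpolation, for every $\eta>0$,
\[
\|w_ef\|_{H^\sigma}\le C\|w\|_{H^\sigma}\|f\|_{H^{\sigma+7/4}}\le\eta\|\Delta f\|_{H^\sigma}+C_\eta\|f\|_{H^\sigma}.
\]
A perturbation with arbitrarily small relative bound preserves the generation of an analytic semigroup \cite[Section 3.2]{Paz}. Hence $\mathsf A:=D_e\Delta-w_e$ generates an analytic semigroup on $H^\sigma$, and its graph norm is equivalent to the norm of $H^{\sigma+2}$. The constants depend only on $\sigma$ and on a bound for $\|w\|_{H^\sigma}$.

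If $q(0)\in H^{\sigma+2}$, then $q(s)=e^{s\mathsf A}q(0)$ is continuous in $H^{\sigma+2}$. Its derivative $q_s=e^{s\mathsf A}\mathsf Aq(0)$ is bounded by $C$ in $H^\sigma$ and by $C/s$ in $H^{\sigma+2}$, hence by $Cs^{-1/2}$ in $H^{\sigma+1}$. Since $H^{\sigma+2}$ is an algebra, these bounds propagate from the free ends to all edges. For smooth $w$ they hold for every $\sigma$, and \eqref{prop} gives all derivatives in $s$.

For $d\le3$, periodic $L^2$ potentials belong to the Kato class, so the Feynman--Kac formula holds for $e^{s\mathsf A}$ \cite{Sim}. It gives the positivity of the propagators and the agreement of \eqref{Q} with \eqref{prop}. Jensen's inequality gives $Q_\cT\ge\exp(-C\|w\|_2)$.

(b) The propagators of $w^k$ are bounded in $C([0,\ell];H^2)$ and uniformly Lipschitz with values in $L^2$. They are therefore relatively compact in $C([0,\ell]\times\T)$. Along a uniformly convergent subsequence we have $w^kq^k\rightharpoonup wq$, so the limit solves
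\[
q(s)=e^{sD\Delta}q(0)-\int_0^se^{(s-t)D\Delta}\big(w\,q(t)\big)\,dt .
\]
Bounded solutions of this equation are unique, because $\|e^{tD\Delta}f\|_\infty\le Ct^{-3/4}\|f\|_2$ for $0<t\le\ell$. By induction from the free ends, all propagators converge uniformly to those of $w$. The claim follows from \eqref{dens} and \eqref{GS}.

(c) By H\"older's inequality in \eqref{Q}, each $\log Q_\cT$ is convex. Put
\[
Z(x,B):=\sum_{e\subset\cT}\int_0^{\ell_e}h_e(x+B_e(s))\,ds .
\]
The function $t\mapsto Q_\cT(w+th)$ is the Laplace transform of the distribution of $Z$ under a finite measure, and it is finite for all $t$. It may thus be differentiated under the integral. By the Markov property, its derivative at $t=0$ is $-\sum_e\iint h_e\,q\,r$. Hence the gradient of $G$ is $\Phi$.

If $G$ is affine from $w$ to $w+h$, then so is each $\log Q_\cT$. The case of equality in H\"older's inequality shows that $Z$ is almost surely constant. We take the Fourier coefficient in $x$ for a wave vector $k\ne0$ and obtain
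\[
\sum_{e\subset\cT}\widehat{h_e}(k)\int_0^{\ell_e}e^{ik\cdot B_e(s)}\,ds=0
\]
for almost all $B$. The left-hand side is continuous in $B$, and Wiener measure has full support. So the identity holds for every continuous $B$ that vanishes at the vertices. We subtract the identity for $B=0$ from that for a path $B$ supported on a single edge $e$, and find
\[
\widehat{h_e}(k)\int_0^{\ell_e}\big(e^{ik\cdot B_e(s)}-1\big)\,ds=0 .
\]
The path can be chosen so that the integral does not vanish. Hence $h_e$ is constant. Every monomer type occurs on some edge, so $h$ is constant. \qed

\end{document}
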